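\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\tikzset{nst/.style={draw,circle,fill=black,minimum size=4pt,inner sep=0pt},
         est/.style={draw,>=latex,->}}

\begin{document}

\title{Motivating Time-Inconsistent Agents:\\ A Short Proof of Inapproximability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the planning model of Kleinberg and Oren~\cite{KO}, a present-biased agent walks through a task graph with $n$ vertices toward a reward.
A designer may delete edges and seeks the least reward for which the agent arrives.
The main theorem of Albers and Kraft~\cite{AK} states that this reward is NP-hard to approximate within $\sqrt n/4$, a ratio they later raised to $\sqrt n/3$.

We give a short proof by a direct reduction from SAT.
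All costs are small integers, and the analysis consists of one monotonicity observation and the pigeonhole principle.
The proof yields the larger ratio $\sqrt n/2-1$.
This is optimal up to an additive constant, as we also show that the best single path is a $(\sqrt n/2+1)$-approximation.
\end{abstract}

\section{Introduction}

People who weigh today's effort more heavily than tomorrow's often make plans that they do not carry out.
Such {\em time-inconsistent behavior\/} can ruin a project, but it can also keep one alive.

Consider the following {\em thesis problem}.
Bob values a finished thesis of $50$ pages at $20$, and he discounts everything beyond the current day by $\beta=1/4$.
Each day he can write one page at cost~$2$.
Alternatively, he can spend the day preparing, at cost~$3$, and finish the next day in a marathon session of cost~$9$.
Preparing today feels like $3+9/4$.
Writing a page and preparing tomorrow feels like $2+12/4=5$, which is less and does not exceed the discounted reward of~$5$.
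So Bob writes the thesis page by page, encouraged by a marathon that never takes place.
This balance is fragile.
If a marathon prepared on day~$10$ costs only~$7$, then Bob does prepare on that day, since $3+7/4<5$.
The next morning he gives up, since $7>5$.
His advisor should forbid this one option and keep the others.

{\bf Previous work:}
Kleinberg and Oren~\cite{KO} described such situations by task graphs and asked how to find a {\em motivating subgraph}, in which the agent reaches its goal.
Tang et al.~\cite{TT} proved this problem NP-hard by a reduction from 3-SAT.
Fomin and Str{\o}mme~\cite{FS} used SUBSET SUM to show hardness for subgraphs with one branching vertex, and gave a linear-time algorithm for subgraphs that are paths.
Both reductions concern the exact problem.

Albers and Kraft~\cite{AK} studied the least reward that admits a motivating subgraph.
They gave a $(1+\sqrt n)$-approximation and proved, as their main result, that a ratio of $\sqrt n/4$ is NP-hard to achieve~\cite[Theorem~3]{AK}.
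The journal version~\cite{AKj} has $\sqrt n/3$.
We know of no proof of an $\Omega(\sqrt n)$ bound other than theirs.
The argument in~\cite{AK} starts from the disjoint paths problem in acyclic graphs, which is shown to be hard by a separate reduction.
It joins a central unit to an amplification unit, with geometric edge costs and a perturbation $\varepsilon$ that must obey four bounds.
It then distinguishes cases according to which shortcuts are too cheap or too expensive.

{\bf Our contribution:}
In Section~\ref{sec:hard} we prove hardness for the ratio $\sqrt n/2-1$, assuming only that SAT is NP-complete.
Our task graph is a path of identical edges whose exits lead, in cyclic order, to a few {\em hubs}.
If the agent stays on the path, its distance to the target never increases.
If the reward is small, two vertices of the path must realize their distance through the same hub.
The distance is then constant between them, so all hubs are equally far from the target, and this encodes a satisfying assignment.
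Thus one path both checks the assignment and creates the gap.
There is no intermediate problem, second unit, geometric series or perturbation, and no classification of faulty shortcuts.

Several ingredients are borrowed.
A main path with shortcuts that are planned but never taken occurs in~\cite{TT} and~\cite{AK}, and the idea of obtaining the gap from a path of about $1/\beta^2$ edges is due to~\cite{AK}.
A uniform path with exits to one common vertex is used for a different purpose in~\cite[Theorem~1]{AKp}.
Lemma~\ref{lem:sat} is the clause and variable gadget of Tang et al.~\cite{TT} with simplified costs.
What we add is the cyclic wiring and its analysis.

In Section~\ref{sec:path} we show that the path algorithm of~\cite{FS} has ratio $\sqrt n/2+1$, so the constant $1/2$ is exact.
The hardness proof does not depend on that section.

\section{The formal model}\label{sec:model}

We use the model of~\cite{KO} with the conventions of~\cite{AK}.
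A {\em task graph\/} $G$ is a directed acyclic graph on $n$ vertices with non-negative rational edge costs $c(v,w)$, a source $s$, and a target $t$ reachable from $s$.
Subgraphs arise by deleting edges.
In a given subgraph, the {\em distance\/} $d(v)$ is the least cost of a path from $v$ to $t$, or $\infty$ if there is none.

An agent with bias factor $\beta\in(0,1)$ starts at $s$, and a reward $r$ waits at $t$.
At a vertex $v\ne t$, the agent perceives the cost of continuing along $(v,w)$ as $c(v,w)+\beta d(w)$ and the reward as $\beta r$.
We divide both by $\beta$ and call
\[p(v,w)=c(v,w)/\beta+d(w)\]
the {\em price\/} of $(v,w)$.
The agent takes an outgoing edge of least price if that price is at most $r$, and abandons otherwise.
A subgraph is {\em motivating\/} for $r$ if the agent reaches $t$ no matter how it breaks ties.

In the thesis problem, for instance, writing a page has price at most $8+12=20$ and preparing has price $12+9=21$.
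The cheaper marathon lowers the latter to $19$, which lures Bob onto an edge of price $28$.

\begin{definition}[MS-OPT]
The input is a task graph $G$ and a rational $\beta\in(0,1)$.
The goal is the least reward $r^*$ for which some subgraph of $G$ is motivating.
\end{definition}

An algorithm approximates MS-OPT within $\rho$ if it always returns a value between $r^*$ and $\rho r^*$.

\section{The complexity of approximating optimum rewards}\label{sec:hard}

We reduce from the following NP-complete problem~\cite{GJ}.

\begin{definition}[SAT]
Decide whether a given formula $\varphi$ in conjunctive normal form is satisfiable.
\end{definition}

Let $\varphi$ have $\ell\ge1$ variables and clauses $C_1,\dots,C_{m-1}$, where $m\ge2$.
We may assume that no clause contains a variable twice.
Set $k=2m+\ell+1$.

We first express satisfiability as an equality of distances.
The graph $H$, shown in Figure~\ref{fig:H}, has $m$ {\em hubs\/} $h_0,\dots,h_{m-1}$, a vertex for each variable, and two further vertices $z$ and $t$.
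Its edges are
\begin{itemize}
\item $(h_j,x)$ of cost $0$ if $x\in C_j$, and $(h_j,x)$ of cost $1$ if $\bar x\in C_j$;
\item $(x,h_0)$ and $(x,z)$ of cost $0$, for each variable $x$;
\item $(h_0,t)$ of cost $k^2+1$ and $(z,t)$ of cost $k^2$.
\end{itemize}

\begin{figure}[t]
\centering
\begin{tikzpicture}[font=\small]
\node[nst] (h1) at (0,1.6) [label=left:$h_1$] {};
\node[nst] (h2) at (0,0) [label=left:$h_2$] {};
\node[nst] (x1) at (3,1.6) [label=above:$x_1$] {};
\node[nst] (x2) at (3,0) [label=below:$x_2$] {};
\node[nst] (h0) at (6,1.6) [label=above:$h_0$] {};
\node[nst] (z) at (6,0) [label=below:$z$] {};
\node[nst] (t) at (9,0.8) [label=right:$t$] {};
\path (h1) edge[est] node[above] {$0$} (x1)
 (h1) edge[est] node[above] {$1$} (x2)
 (h2) edge[est] node[below] {$0$} (x2)
 (x1) edge[est] node[above] {$0$} (h0)
 (x1) edge[est] node[pos=0.2,below] {$0$} (z)
 (x2) edge[est] node[pos=0.8,below] {$0$} (h0)
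 (x2) edge[est] node[below] {$0$} (z)
 (h0) edge[est] node[above=3pt] {$k^2+1$} (t)
 (z) edge[est] node[below] {$k^2$} (t);
\end{tikzpicture}
\caption{The graph $H$ for $(x_1\vee\bar x_2)\wedge x_2$.}\label{fig:H}
\end{figure}

\begin{lemma}\label{lem:sat}
The formula $\varphi$ is satisfiable if and only if $H$ has a subgraph in which all hubs have the same finite distance.
That distance is then $k^2+1$.
\end{lemma}
\begin{proof}
The last claim holds because $(h_0,t)$ is the only edge out of $h_0$.

($\Longrightarrow$) Take a satisfying assignment and delete $(x,z)$ for each true variable $x$.
True variables now have distance $k^2+1$ and false ones have distance $k^2$.
At each $h_j$ with $j\ge1$, keep only the edge of one true literal.
Then every hub has distance $k^2+1$.

($\Longleftarrow$) Make $x$ true exactly if $d(x)=k^2+1$.
For $j\ge1$, let $(h_j,x)$ be the first edge of a cheapest path from $h_j$ to $t$.
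If it costs $0$, then $x\in C_j$ and $d(x)=k^2+1$.
If it costs $1$, then $\bar x\in C_j$ and $d(x)=k^2$.
Either way $C_j$ is satisfied.
\end{proof}

It remains to let the agent test this equality.

\begin{theorem}\label{th:hard}
MS-OPT is NP-hard to approximate within $\sqrt n/2-1$, even if $n\ge36$, $\beta=1/\sqrt n$ and all costs are integers of value at most $n$.
In particular, it is NP-hard to approximate within $\sqrt n/3$, and hence within $\sqrt n/4$.
\end{theorem}
\begin{proof}
Let $\beta=1/(k+1)$ and $N=k^2+k+m$.
We obtain $G$ from $H$ by adding a {\em main path\/} $s=v_0,v_1,\dots,v_N=t$ whose edges cost $k-1$, and for each $i<N$ an {\em exit\/} $(v_i,h_i)$ of cost $k$.
Here and below, hub indices are read modulo $m$; see Figure~\ref{fig:G}.
The graph $G$ is acyclic, can be built in polynomial time, and has
\[n=(N+1)+m+\ell+1=(k+1)^2\]
vertices.
As $k\ge6$, the restrictions in the theorem hold.
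No edge leaves $H$, so the distances of the hubs depend only on which edges of $H$ are kept.

\begin{figure}[t]
\centering
\begin{tikzpicture}[font=\small]
\node[nst] (v0) at (0,0) [label=below:$s$] {};
\foreach \i in {1,...,5} {\node[nst] (v\i) at (1.7*\i,0) [label=below:$v_{\i}$] {};}
\node[nst] (t) at (11,0) [label=below:$t$] {};
\node[nst] (h0) at (2.55,2) [label=above:$h_0$] {};
\node[nst] (h1) at (4.25,2) [label=above:$h_1$] {};
\node[nst] (h2) at (5.95,2) [label=above:$h_2$] {};
\foreach \i/\j in {0/1,1/2,2/3,3/4,4/5} {\path (v\i) edge[est] node[below] {$k-1$} (v\j);}
\foreach \i/\j in {0/0,1/1,2/2,3/0,4/1,5/2} {\path (v\i) edge[est] node[pos=0.17,above] {$k$} (h\j);}
\draw (v5) -- (9.2,0);
\node at (9.7,0) {$\dots$};
\draw[est] (10.2,0) -- (t);
\draw[dashed,rounded corners] (1.8,1.7) rectangle (8,2.8);
\node at (7.2,2.25) {$H-t$};
\draw[est,dashed] (8,2.25) -- node[above] {$k^2$ or $k^2+1$} (11,2.25) -- (t);
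\end{tikzpicture}
\caption{The task graph $G$ for $m=3$.}\label{fig:G}
\end{figure}

In a subgraph that contains the main path and the exit at $v_i$, the two prices at $v_i$ are
\[p(v_i,v_{i+1})=k^2-1+d(v_{i+1})\qquad\text{and}\qquad p(v_i,h_i)=k^2+k+d(h_i).\]
Since finite distances are integers,
\begin{equation}\label{eq:stay}
p(v_i,v_{i+1})<p(v_i,h_i)\quad\Longleftrightarrow\quad d(v_{i+1})\le k+d(h_i).
\end{equation}
We prove two claims.
(a)~If $\varphi$ is satisfiable, then $r^*\le 2k^2+k$.
(b)~If $r^*<(k-1)(k^2+k)$, then $\varphi$ is satisfiable.

\medskip
(a)~Prune $H$ as in Lemma~\ref{lem:sat} so that all hubs have distance $k^2+1$, and keep the main path and all exits.
Every vertex of the main path then has distance at most $k+(k^2+1)$.
By~\eqref{eq:stay} the agent never takes an exit, and each edge of the main path has price at most $(k^2-1)+k+(k^2+1)=2k^2+k$.

\medskip
(b)~Consider a subgraph that is motivating for some $r<(k-1)(k^2+k)$.
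After taking an exit, the agent could reach $t$ only along $(h_0,t)$ or $(z,t)$, at a price of at least $(k+1)k^2>r$.
So the main path is present and is the agent's only walk.
As ties may be broken either way, both sides of~\eqref{eq:stay} hold at every exit that is present.

Call an index $i<N$ {\em steep\/} if $d(v_i)=k-1+d(v_{i+1})$.
If $i$ is not steep, a cheapest path from $v_i$ starts with the exit, and~\eqref{eq:stay} gives
\begin{equation}\label{eq:exit}
d(v_i)=k+d(h_i)\ge d(v_{i+1}).
\end{equation}
Hence $d(v_0)\ge d(v_1)\ge\dots\ge d(v_N)=0$.
This sequence starts at $d(v_0)\le p(v_0,v_1)\le r$ and drops by $k-1$ at each steep index.
Thus fewer than $k^2+k$ indices are steep, and more than $m$ are not.

By the pigeonhole principle, two non-steep indices $a<b$ are congruent modulo $m$.
They share a hub, so $d(v_a)=d(v_b)$ by~\eqref{eq:exit}, and the sequence is constant from $a$ to $b$.
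Therefore no index $i$ with $a\le i<b$ is steep, and~\eqref{eq:exit} gives $d(h_i)=d(v_a)-k$ for each of them.
These indices cover all residues modulo $m$.
So all hubs have the same finite distance, and $\varphi$ is satisfiable by Lemma~\ref{lem:sat}.

\medskip
Finally, consider an algorithm with ratio $\sqrt n/2-1=(k-1)/2$.
If $\varphi$ is satisfiable, it returns at most $(k-1)(k^2+k/2)$ by~(a).
Otherwise it returns at least $(k-1)(k^2+k)$ by~(b).
Hence it decides SAT.
The last sentence of the theorem follows because $\sqrt n/2-1\ge\sqrt n/3$ for $n\ge36$.
\end{proof}

\section{Approximating optimum rewards with paths}\label{sec:path}

We now show that the ratio in Theorem~\ref{th:hard} is best possible up to an additive constant.
Regard a path $P$ from $s$ to $t$ as a subgraph.
The least reward $r(P)$ that makes it motivating is the largest price of its edges.

The algorithm {\sc BestPath} minimizes $r(P)$ using the recursion of Fomin and Str{\o}mme~\cite{FS}.
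For a given $r$, let $f(v)$ be the least cost of a path from $v$ to $t$ whose prices, measured within that path, are all at most $r$.
Then $f(t)=0$ and, for $v\ne t$,
\[f(v)=\min\{c(v,w)+f(w)\mid (v,w)\text{ is an edge and }c(v,w)/\beta+f(w)\le r\},\]
because a cheaper continuation from $w$ only lowers the price of $(v,w)$.
One pass in reverse topological order therefore finds a path with $r(P)\le r$ if there is one.
After scaling the costs, all $c(e)$ and $c(e)/\beta$ are integers, and each $r(P)$ is an integer between $0$ and $\sum_e c(e)/\beta$.
Binary search then finds the best path in polynomial time.

Albers and Kraft~\cite{AK} use either a path whose largest edge cost is minimum or a cheapest path, depending on $\beta$.
The following analysis combines the two ideas in one path, which has small edges first and is cheap afterwards.

\begin{theorem}\label{th:path}
{\sc BestPath} approximates MS-OPT within $\sqrt n/2+1$, for every $\beta\in(0,1)$.
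\end{theorem}
\begin{proof}
Let $G'$ be motivating for $r=r^*$, and let $s=u_0,\dots,u_q=t$ be a walk of the agent in $G'$.
Write $c_i=c(u_{i-1},u_i)$, and let $d_i$ be the distance of $u_i$ in $G'$.
Since the agent does not abandon,
\begin{equation}\label{eq:walk}
c_i\le\beta(r-d_i)\qquad\text{for }1\le i\le q.
\end{equation}
Set $y=\beta\sqrt n$ and $\theta=yr/2$, and let $j$ be the first index with $d_j\le\theta$.
Let $P$ follow the walk up to $u_j$ and then a cheapest path of $G'$ to $t$.
We bound the prices in $P$.

Each edge after $u_j$ has price at most $d_j/\beta\le r\sqrt n/2$.
The edge into $u_j$, if there is one, has price $c_j/\beta+d_j\le r$.
Now let $1\le i<j$.
Then $d_i>\theta$, so~\eqref{eq:walk} gives $r>\theta$ and $c_i\le\beta(r-\theta)$.
It also gives $c_j+d_j\le\beta r+(1-\beta)d_j\le\beta(r-\theta)+\theta$.
Hence the edge into $u_i$ has price
\[\frac{c_i}{\beta}+\sum_{i<a<j}c_a+(c_j+d_j)\;\le\;(r-\theta)+n\beta(r-\theta)+\theta\;=\;r+r\sqrt n\cdot y\Bigl(1-\frac y2\Bigr).\]
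As $y(1-y/2)\le1/2$, we conclude that $r(P)\le(\sqrt n/2+1)r^*$.
\end{proof}

\section{Conclusions}

A uniform path with cyclic exits suffices to prove the inapproximability theorem of Albers and Kraft.
Unless ${\rm P}={\rm NP}$, the best ratio achievable for MS-OPT in polynomial time lies between $\sqrt n/2-1$ and $\sqrt n/2+1$, even if all numbers are written in unary.
Our hard instances have $\beta=1/\sqrt n$.
For a fixed $\beta$ a cheapest path achieves the ratio $1/\beta$~\cite{AK}, and it would be interesting to know the exact threshold in that setting.

\end{document}
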